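\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{example}[subsection]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title{The realisation problem for regular rings with involution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We describe a countable conical refinement monoid that is not the
  monoid of finitely generated projective modules of any von Neumann
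  regular ring with an involution.  This settles the realisation
  problem for \(^*\)-regular rings in the negative.  The same monoid is
  a counterexample for exchange rings with involution in which \(6\) is
  invertible.  The obstruction is an index with values in a free group.
\end{abstract}
\maketitle

\section{Introduction}

The direct sum decompositions of the finitely generated projective
modules over a ring~\(R\) are recorded in the monoid~\(V(R)\) of their
isomorphism classes.  This monoid is conical: \(x+y=0\) implies
\(x=y=0\).  If~\(R\) is von Neumann regular or, more generally, an
exchange ring, then any two decompositions of an element of~\(V(R)\)
have a common refinement.  The \emph{realisation problem} asks whether
every countable conical refinement monoid arises in this way.  It goes
back to Goodearl~\cite{Goodearl}; see also \cite{Ara} and
\cite[Problems~8.4]{Levels}.

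Many regular and exchange rings come with an involution.  This is so for
\(^*\)-regular rings, such as rings of operators affiliated with finite
von Neumann algebras, and for real rank zero \(\mathrm C^*\)-algebras.
The algebras that Ara and Exel~\cite{AE} attach to separated graphs also
have one.  Here we solve the realisation problem for regular rings with
involution, and the answer is negative.  The counterexample~\(M\) is the
type monoid of two copies of the Bernoulli shift of a free group, glued
at a fixed point.  Theorem~\ref{the:main} says that no regular ring with
involution realises~\(M\).  We assume nothing about a ground field,
about positivity of the involution, or about its action on~\(V(R)\).
The theorem also covers exchange rings with involution in which~\(6\) is
invertible.

What was known before?  Regular rings realise all finitely generated
conical refinement monoids~\cite{ABP} and, more generally, all countable
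super adaptable monoids~\cite{ABCPV}.  The known obstructions for
regular rings involve an uncountable set.  Wehrung's
counterexamples~\cite{Wehrung} have cardinality~\(\aleph_2\).  An
argument of Goodearl shows that a non-cancellative monoid with a
faithful state is not realised by a regular algebra over an uncountable
field (see \cite[Proposition~4.1]{Ara}).  This says nothing about
\(^*\)-regular algebras over~\(\Q\) or about exchange algebras
over~\(\mathbb C\).  Indeed, Ara and Goodearl~\cite{AG} realise such a
monoid by a regular algebra over any countable field and by an exchange
algebra over any field.  Their monoid comes from the free inverse monoid
on one generator, and it is the closest relative of~\(M\) that has been
studied for this purpose.  Our obstruction appears because we use
several generators.

How can the commutative monoid~\(V(R)\) detect a noncommutative group?
Suppose that~\(R\) is a pullback of two rings over a division
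ring~\(D\).  A projective \(R\)-module consists of two projective
modules and an isomorphism between their reductions to~\(D\).  This
isomorphism is extra data, and changing it may change the class
in~\(V(R)\).  Pullbacks of this kind occur in examples of Bergman and of
Menal and Moncasi (see \cite{MM} and \cite[Section~3]{AG}).  We arrange
that any realisation of~\(M\) is essentially such a pullback, and that
the ways of gluing two given modules are parametrised by a free
group~\(F\).  This produces a surjective homomorphism
\(D^\times\to F\), which we call the index.

The main step is a combinatorial statement about the Bernoulli shift,
Theorem~\ref{the:germ}.  We prove it by round elimination, a method from
distributed computing~\cite{Brandt} that is close to the games of
Marks~\cite{Marks}.  We apply this method to loops in a partially
ordered set, and combine it with Quillen's observation that comparable
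monotone maps are homotopic~\cite{Quillen}.  Then we show that the index
of a sum behaves like a leading term, and that this is incompatible with
an involution.  This part follows the theory of rigid elements in
fields \cite{Ware, AEJ}; see~\cite{ERS} for related constructions in
division rings.

We do not decide whether~\(M\) is realised by a regular ring
\emph{without} involution, so the original problem remains open.  We do
prove that such a ring must have a simple Artinian quotient whose
division ring carries a valuation with a nonabelian value group
(Theorem~\ref{the:valuation}).

\section{Type monoids and germs}
\label{sec:monoid}

All rings are unital, modules are right modules, and
\(\N=\{0,1,2,\dotsc\}\).  We write \(x\le y\) in a commutative monoid if
\(y=x+z\) for some~\(z\).  An \emph{order ideal} is a submonoid~\(I\)
that is hereditary for~\(\le\).  The quotient by~\(I\) identifies \(x\)
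and~\(y\) if \(x+i=y+i'\) for some \(i,i'\in I\).

Let~\(F\) be the free group on \(s_1,s_2,\dotsc\).  Let~\(F\) act on a
totally disconnected, compact, metrisable space~\(X\), and on the monoid
\(C(X,\N)\) of continuous functions by
\((\gamma f)(x)=f(\gamma^{-1}x)\).

\begin{definition}
  An \emph{equivalence} \(f\to g\) in \(C(X,\N)\) is a family
  \((h_\gamma)_{\gamma\in F}\) in \(C(X,\N)\), with only finitely many
  non-zero members, such that
  \[
  f=\sum_\gamma h_\gamma,\qquad g=\sum_\gamma \gamma h_\gamma.
  \]
  If \(\omega\in X\) is a fixed point and \(f(\omega)=1\), then there is
  a unique~\(\gamma\) with \(h_\gamma(\omega)\neq0\).  We call it the
  \emph{germ} of the equivalence.
\end{definition}

The obvious equivalence \(f\to\gamma f\) has germ~\(\gamma\).
Equivalences may be added, and reversing an equivalence inverts its
germ.  They may also be composed.  Given \((h_\gamma)\colon f\to g\) and
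\((h'_\delta)\colon g\to g'\), use refinement in \(C(X,\N)\) to write
\(\gamma h_\gamma=\sum_\delta k_{\delta,\gamma}\) and
\(h'_\delta=\sum_\gamma k_{\delta,\gamma}\), and move the
piece~\(\gamma^{-1}k_{\delta,\gamma}\) of~\(f\) by~\(\delta\gamma\).  So
germs \(\gamma\) and~\(\delta\) compose to the germ~\(\delta\gamma\).

The equivalence classes~\([f]\) form the \emph{type monoid} of the
action.  It is countable and conical, and has the order unit~\([1]\).
It inherits refinement from \(C(X,\N)\).  Indeed, refining the pieces of
an equivalence \(f_1+f_2\to g_1+g_2\) gives \(f_1'+f_2'=g_1+g_2\) with
\([f_i']=[f_i]\), and this equation may be refined in \(C(X,\N)\).

Let~\(Y\) be the set of all subsets of~\(F\), with the product topology
and the action by left translation.  Let \(\omega\in Y\) be the fixed
point given by~\(F\) itself, and let~\(N\) be the type monoid of~\(Y\).

\begin{definition}
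  \label{def:M}
  Let~\(X\) be obtained from two copies \(Y_1,Y_2\) of~\(Y\) by
  identifying the two copies of~\(\omega\).  We let~\(M\) be the type
  monoid of~\(X\).
\end{definition}

Thus~\(M\) is a countable conical refinement monoid with an order unit.
Integration against the uniform Bernoulli measures gives a faithful
state on it.  Hence any ring that realises~\(M\) is stably finite.

A function on~\(X\) is a pair \((f_1,f_2)\) of functions on~\(Y\) with
\(f_1(\omega)=f_2(\omega)\).  We write \([f_1,f_2]\) for its class.  If
\(f_1(\omega)=1\), then an equivalence \((f_1,f_2)\to(g_1,g_2)\) is the
same as a pair of equivalences \(f_j\to g_j\) \emph{with equal germs}.
Define
\[
\pi_j[f_1,f_2]=[f_j]\in N,\qquad
\nu[f_1,f_2]=f_1(\omega)\in\N,\qquad
I_j=\pi_j^{-1}(0).
\]
Then \(I_1\cap I_2=0\) and \(I_1+I_2=\nu^{-1}(0)\).

\begin{lemma}
  \label{lem:ideals}
  The maps \(\pi_j\) and~\(\nu\) induce isomorphisms \(M/I_j\cong N\)
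  and \(M/(I_1+I_2)\cong\N\).  Any automorphism of~\(M\) preserves the
  set \(\{I_1,I_2\}\) and the map~\(\nu\).
\end{lemma}

\begin{proof}
  We have \(f+(g-f)_+=g+(f-g)_+\) for all functions \(f,g\) on~\(X\).
  So functions that agree on~\(Y_j\) are congruent modulo~\(I_j\), and
  functions that agree at~\(\omega\) are congruent modulo \(I_1+I_2\).
  The maps \([f]\mapsto[f,f]\) and \(n\mapsto n[1]\) are sections of
  \(\pi_j\) and~\(\nu\), respectively.  This gives the first statement.

  For \(x\in M\setminus\{0\}\), let~\(x^\perp\) be the set of all~\(y\)
  that have no non-zero common lower bound with~\(x\).  Since~\(F\) is
  infinite, any non-empty open subset of~\(Y\) has a translate that
  meets any other one.  So two non-zero elements of~\(I_j\) have a
  non-zero common lower bound.  Since~\(\omega\) is not isolated
  in~\(Y\), any element outside~\(I_j\) dominates a non-zero element
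  of~\(I_{3-j}\).  Hence \(x^\perp=I_{3-j}\) for \(x\in I_j\), and
  \(x^\perp=0\) for \(x\notin I_1\cup I_2\).  Thus an automorphism
  permutes \(I_1\) and~\(I_2\).  Then it induces an automorphism of
  \(M/(I_1+I_2)\cong\N\), which must be the identity.
\end{proof}

\section{Self-equivalences of a cylinder}
\label{sec:germ}

Let \(c\in C(Y,\N)\) be the characteristic function of the cylinder
\(\{A\subseteq F: 1\in A\}\).

\begin{theorem}
  \label{the:germ}
  Any equivalence \(c\to c\) has germ~\(1\).
\end{theorem}

\begin{proof}
  Let \((h_\gamma)\) be such an equivalence, with germ~\(\gamma_0\).
  Choose~\(d\) so that the subgroup~\(G\) generated by
  \(s_1,\dotsc,s_d\) contains all~\(\gamma\) with \(h_\gamma\neq0\).
  The map \(A\mapsto A\cup(F\setminus G)\) from subsets of~\(G\)
  to~\(Y\) is continuous and \(G\)-equivariant, and it maps~\(G\)
  to~\(\omega\).  We pull back \(c\) and the~\(h_\gamma\) along it.  So
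  from now on, \(A\) runs through the subsets of~\(G\).

  Let \(s_0=1\).  Form a graph with a white and a black vertex for each
  \(g\in G\), and with an edge of \emph{type}~\(i\) between the white
  vertex~\(g\) and the black vertex~\(gs_i\) for \(0\le i\le d\).
  Contracting the edges of type~\(0\) gives the Cayley tree of~\(G\).
  So our graph is a tree.  Each vertex meets one edge of each type,
  and~\(G\) acts freely and transitively on the edges of each type.  We
  view~\(A\) as a set of white vertices.

  A \emph{flow}~\(\psi\) assigns an integer \(\psi(A,e)\) to each
  \(A\subseteq G\) and each edge~\(e\).  We require that this is
  continuous in~\(A\), that \(\psi(gA,ge)=\psi(A,e)\) for \(g\in G\),
  and that
  \begin{equation}
    \label{eq:flow}
    \sum_{e\ni u}\psi(A,e)\le 1_A(u),\qquad
    \sum_{e\ni v}\psi(A,e)\ge0
  \end{equation}
  for all white vertices~\(u\) and all black vertices~\(v\).  To
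  interpret this, put a token on each vertex in~\(A\), and let
  \(\psi(A,e)\) be the net number of tokens moved along~\(e\) from its
  white end to its black end.  Then~\eqref{eq:flow} says that no vertex
  ends up with a negative number of tokens.  We order flows pointwise.

  For \(A=G\), the number \(\psi(G,e)\) depends only on the type
  of~\(e\).  So we get a vector \(\psi(G)\in\Z^{d+1}\), and its
  coordinate sum is \(0\) or~\(1\) by~\eqref{eq:flow}.  If
  \(\psi\le\chi\), then \(\chi(G)-\psi(G)\) is either zero or the
  \(i\)th basis vector for some~\(i\).  Let \(\ell(\psi,\chi)\) be \(1\)
  or~\(s_i\), respectively, and let
  \(\ell(\chi,\psi)=\ell(\psi,\chi)^{-1}\).  Then
  \begin{equation}
    \label{eq:cocycle}
    \ell(\psi,\chi)\,\ell(\chi,\theta)=\ell(\psi,\theta)
    \qquad\text{for }\psi\le\chi\le\theta
  \end{equation}
  because \(\chi(G)\) is equal to \(\psi(G)\) or~\(\theta(G)\).  A
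  \emph{loop} is a sequence of flows \(\psi_0,\dotsc,\psi_n=\psi_0\) in
  which consecutive members are comparable.  Its \emph{weight} is
  \[
  \ell(\psi_0,\psi_1)\,\ell(\psi_1,\psi_2)\dotsm
  \ell(\psi_{n-1},\psi_n)\in G.
  \]

  We first construct a loop of weight~\(\gamma_0^{-1}\).  Start with the
  zero flow.  The token at \(g\in A\) is assigned to the
  unique~\(\gamma\) with \(h_\gamma(g^{-1}A)=1\).  We treat the finitely
  many~\(\gamma\) with \(h_\gamma\neq0\) one after the other.  We move
  each token assigned to~\(\gamma\) from its vertex~\(g\) along the
  geodesic to the white vertex~\(g\gamma^{-1}\).  All these tokens move
  simultaneously, one edge at a time.  The net movement up to any given
  time is a flow.  In a single step, all moving tokens go from white to
  black, or all go from black to white.  So consecutive flows are
  comparable.

  At the end, no tokens are on black vertices, and the white
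  vertex~\(g\) has
  \[
  \sum_\gamma h_\gamma(\gamma^{-1}g^{-1}A)=c(g^{-1}A)=1_A(g)
  \]
  tokens.  So the last flow~\(\psi\) satisfies
  \(\sum_{e\ni w}\psi(A,e)=0\) at every vertex~\(w\).  If~\(A\) is
  finite, then \(\psi(A,\cdot)\) has finite support, and so it vanishes
  because our graph is a tree.  Finite subsets are dense, so \(\psi=0\).
  Hence we have a loop.  For \(A=G\), all tokens are assigned
  to~\(\gamma_0\).  Crossing an edge of type~\(i\) multiplies the label
  of a vertex on the right by~\(s_i\) if we start at the white end, and
  by~\(s_i^{-1}\) otherwise.  Thus the weight of our loop
  is~\(\gamma_0^{-1}\).

  It remains to show that every loop has weight~\(1\).  For an
  edge~\(e\) and \(r\ge0\), let~\(\Sigma_r(e)\) be the finite set of
  white vertices at distance~\(r\) from the nearer end of~\(e\).  This
  nearer end is the white one if~\(r\) is even, and the black one
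  if~\(r\) is odd.  Say that a flow has \emph{radius}~\(r\ge-1\) if
  \(\psi(A,e)\) depends only on the intersection of~\(A\) with
  \(\Sigma_0(e)\cup\dotsb\cup\Sigma_r(e)\).  By continuity and
  equivariance, the flows in a loop have some common radius~\(r\).  We
  use induction on~\(r\).

  A flow of radius~\(-1\) does not depend on~\(A\).  Then
  \eqref{eq:flow} for \(A=\emptyset\) shows that \(\psi(G)\) has
  coordinate sum~\(0\).  So \(\ell(\psi,\chi)=1\) for comparable flows
  of radius~\(-1\), and their loops have weight~\(1\).

  Now let \(r\ge0\) and let~\(\psi\) have radius~\(r\).  Define
  \[
  (\Phi\psi)(A,e)=
  \begin{cases}
    \min_{A'}\psi(A',e)&\text{if \(r\) is even,}\\
    \max_{A'}\psi(A',e)&\text{if \(r\) is odd,}
  \end{cases}
  \]
  where~\(A'\) runs through the sets that agree with~\(A\)
  outside~\(\Sigma_r(e)\).  This is equivariant and has radius~\(r-1\).
  We claim that it satisfies~\eqref{eq:flow}.

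  Let~\(r\) be even.  The inequalities at white vertices hold because
  \(\Phi\psi\le\psi\).  Let \(e_0,\dotsc,e_d\) be the edges at a black
  vertex~\(v\).  The set~\(\Sigma_r(e_i)\) lies in the branch at~\(v\)
  that starts with~\(e_i\), at distance \(r+1\) from~\(v\).  So these
  sets are disjoint, and \(\psi(\cdot,e_j)\) does not depend
  on~\(\Sigma_r(e_i)\) for \(j\neq i\).  Hence a single set~\(A'\)
  attains all \(d+1\) minima, and
  \[
  \sum_i(\Phi\psi)(A,e_i)=\sum_i\psi(A',e_i)\ge0.
  \]
  Let~\(r\) be odd.  The inequalities at black vertices hold because
  \(\Phi\psi\ge\psi\).  At a white vertex~\(u\), the same argument gives
  a single set~\(A'\) that attains all \(d+1\) maxima and differs
  from~\(A\) only at distance \(r+1\) from~\(u\).  Then
  \(1_{A'}(u)=1_A(u)\), and the inequality at~\(u\) follows.  This
  proves the claim.

  The map~\(\Phi\) preserves the order.  So it maps a loop of
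  radius~\(r\) to one of radius~\(r-1\).  For \(\psi\le\chi\), we have
  \[
  \ell(\Phi\psi,\psi)\,\ell(\psi,\chi)
  =\ell(\Phi\psi,\Phi\chi)\,\ell(\Phi\chi,\chi).
  \]
  This follows from~\eqref{eq:cocycle}, applied to the two chains from
  \(\Phi\psi\) to~\(\chi\) if~\(r\) is even, and to the two chains from
  \(\psi\) to~\(\Phi\chi\) if~\(r\) is odd.  Taking inverses gives the
  same equation for \(\psi\ge\chi\).  Hence the two loops have conjugate
  weights.  This finishes the induction.
\end{proof}

We call \(f\in C(Y,\N)\) \emph{thin} if \(f(\omega)=1\) and
\([f]\le[c]\) in~\(N\).  We call \(m\in M\) \emph{thin} if \(\nu(m)=1\)
and \(m\le[c,c]\).  If \([f_1,f_2]\) is thin, then so are \(f_1\)
and~\(f_2\).

\begin{corollary}
  \label{cor:fibre}
  Let \(f_1,f_2\in C(Y,\N)\) have the value~\(1\) at~\(\omega\).
  \begin{enumerate}
  \item Any \(m\in M\) with \(\pi_j(m)=[f_j]\) for \(j=1,2\) is of the
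    form \([f_1,\gamma f_2]\) with \(\gamma\in F\).
  \item If \(f_1\) and~\(f_2\) are thin, then~\(\gamma\) is unique.
  \item Let \(z,k\in C(Y,\N)\) with \(k(\omega)=0\).  If there is an
    equivalence \(z+k\to f_2\) with germ~\(\delta\), then
    \([f_1,\gamma z+k]=[f_1,\gamma\delta^{-1}f_2]\) for all
    \(\gamma\in F\).
  \end{enumerate}
\end{corollary}

\begin{proof}
  Write \(m=[g_1,g_2]\) and choose equivalences \(f_j\to g_j\), with
  germs~\(\alpha_j\).  For \(\gamma=\alpha_1^{-1}\alpha_2\), the
  composite \(\gamma f_2\to f_2\to g_2\) has germ~\(\alpha_1\).  This
  gives~(1).

  Let~\(f\) be thin.  Then~\(c\) is equivalent to \(f+f'\) for
  some~\(f'\) with \(f'(\omega)=0\).  An equivalence \(f\to f\) extends
  by the identity on~\(f'\), and so it gives an equivalence \(c\to c\)
  with a conjugate germ.  Hence its germ is~\(1\) by
  Theorem~\ref{the:germ}.  Now take an equivalence
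  \((f_1,\gamma f_2)\to(f_1,\gamma'f_2)\).  Its first component shows
  that its germ is~\(1\).  Then its second component gives an
  equivalence \(f_2\to f_2\) with germ \((\gamma')^{-1}\gamma\).  So
  \(\gamma=\gamma'\), which proves~(2).

  For~(3), the composite
  \(\gamma z+k\to z+k\to f_2\to\gamma\delta^{-1}f_2\) has germ~\(1\).
  So we may pair it with the identity on~\(f_1\).
\end{proof}

\section{An index with values in a free group}
\label{sec:index}

A ring~\(R\) is an \emph{exchange ring} if, for each \(a\in R\), there is
an idempotent \(p\in Ra\) with \(1-p\in R(1-a)\).  Regular rings are
exchange rings.  Both classes are closed under quotients and under
taking endomorphism rings of finitely generated projective modules
(see~\cite{Nicholson} for exchange rings).  An exchange ring with only
trivial idempotents is local, and a regular one is a division ring.  For
an ideal~\(K\), let \(V(K)\) be the order ideal of classes~\([P]\) with
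\(PK=P\).  If~\(R\) is an exchange ring, then the quotient map induces
an isomorphism
\begin{equation}
  \label{eq:quotient}
  V(R)/V(K)\cong V(R/K)
\end{equation}
by \cite[Proposition~1.4]{AGOP}.

Throughout this section, \(R\) is an exchange ring with \(V(R)=M\).
Let~\(K_j\) be the ideal generated by the entries of the idempotent
matrices whose classes are in~\(I_j\).  A finitely generated projective
module~\(P\) with \(PK_j=P\) is a quotient, and hence a summand, of a
finite sum of modules with classes in~\(I_j\).  So \(V(K_j)=I_j\).
Similarly, \(V(K_1+K_2)=I_1+I_2\).  Since \(V(K_1\cap K_2)=0\), dividing
by \(K_1\cap K_2\) does not change~\(V(R)\).  \emph{We assume from now
on that \(K_1\cap K_2=0\).}

Let \(R_j=R/K_j\) and \(\bar R=R/(K_1+K_2)\).  Then~\(R\) is the
pullback of the two surjections \(R_j\to\bar R\).  We write \(P_j\)
and~\(\bar P\) for the reductions of an \(R\)-module~\(P\) to \(R_j\)
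and~\(\bar R\).  By Lemma~\ref{lem:ideals} and~\eqref{eq:quotient}, we
may identify \(V(R_j)=N\) and \(V(\bar R)=\N\) so that
\([P_j]=\pi_j[P]\) and \([\bar P]=\nu[P]\).

We use Milnor's patching theorem \cite[\S2]{Milnor}.  Given finitely
generated projective modules over \(R_1\) and~\(R_2\) and an isomorphism
between their reductions to~\(\bar R\), their pullback is a finitely
generated projective \(R\)-module, and it reduces to the two given
modules.  Every finitely generated projective \(R\)-module is the
pullback of its reductions.  Thus isomorphisms between such modules are
compatible pairs of isomorphisms over \(R_1\) and~\(R_2\).  For finitely
generated projective \(R\)-modules \(P,Q\) and an isomorphism
\(h\colon\bar P\to\bar Q\), let
\[
P\#_hQ=\{(x,y)\in P_1\times Q_2: h(\bar x)=\bar y\}.
\]

\begin{lemma}
  \label{lem:lift}
  For \(P\), \(Q\) and~\(h\) as above, there are decompositions
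  \(P=Z\oplus L\) and \(Q=Z'\oplus L'\) with \(\bar L=\bar L'=0\) and an
  isomorphism \(u\colon Z\to Z'\) with \(\bar u=h\).
\end{lemma}

\begin{proof}
  Lift \(h\) and~\(h^{-1}\) to \(a\colon P\to Q\) and
  \(b\colon Q\to P\).  The exchange property of \(\End(P)\) gives an
  idempotent \(p\in\End(P)ba\) with \(1-p\in\End(P)(1-ba)\).  So
  \(\bar p=1\).  Write \(p=ra\) with \(r\colon Q\to P\) and \(r=pr\).
  Then \(q=ar\) is idempotent with \(\bar q=1\).  The maps \(a\)
  and~\(r\) restrict to mutually inverse isomorphisms between \(Z=pP\)
  and \(Z'=qQ\).
\end{proof}

Call~\(P\) \emph{thin} if~\([P]\) is thin.  Then~\(\bar P\) is non-zero
and indecomposable.  So \(\Lambda_P=\End(\bar P)\) is a local ring, and
it is a division ring if~\(R\) is regular.  Let
\(U_j(P)\subseteq\Lambda_P^\times\) be the image of \(\Aut(P_j)\).
Choose a representative \([P]=[f_1,f_2]\).  By
Corollary~\ref{cor:fibre}, each \(d\in\Lambda_P^\times\) determines a
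unique element \(\varphi_P(d)\in F\) with
\[
[P\#_dP]=[f_1,\varphi_P(d)^{-1}f_2].
\]
We call it the \emph{index} of~\(d\).

\begin{proposition}
  \label{pro:index}
  The index is a surjective group homomorphism
  \(\varphi_P\colon\Lambda_P^\times\to F\).  Its kernel is generated by
  \(U_1(P)\) and~\(U_2(P)\).  If~\(Q\) is also thin and
  \(h\colon\bar P\to\bar Q\) is any isomorphism, then
  \(h(\ker\varphi_P)h^{-1}=\ker\varphi_Q\).
\end{proposition}

\begin{proof}
  We write \(\varphi=\varphi_P\).  Fix \(d'\in\Lambda_P^\times\).
  Lemma~\ref{lem:lift} gives \(P=Z\oplus L=Z'\oplus L'\) and an
  isomorphism \(u\colon Z\to Z'\) that lifts~\(d'\).  For any
  \(d\in\Lambda_P^\times\), we have
  \begin{align*}
    P\#_dP&\cong(P\#_dZ)\oplus(0\#L),\\
    P\#_{d'd}P&\cong(P\#_{d'd}Z')\oplus(0\#L')
    \cong(P\#_dZ)\oplus(0\#L'),
  \end{align*}
  where the last step uses~\(u\).  Write \([0\#L]=[0,k]\),
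  \([0\#L']=[0,k']\) and \([Z_2]=[z]\).  There are equivalences
  \(z+k\to f_2\) and \(z+k'\to f_2\).  Let \(\delta\) and~\(\delta'\) be
  their germs.  None of these choices involves~\(d\).  By
  Corollary~\ref{cor:fibre}(1), \([P\#_dZ]=[f_1,\gamma z]\) for
  some~\(\gamma\).  Then Corollary~\ref{cor:fibre}(3) gives
  \[
  \varphi(d)=\delta\gamma^{-1},\qquad
  \varphi(d'd)=\delta'\gamma^{-1}.
  \]
  So \(\varphi(d'd)\varphi(d)^{-1}=\delta'\delta^{-1}\) does not depend
  on~\(d\).  Since \(\varphi(1)=1\), it is equal to~\(\varphi(d')\).
  Thus~\(\varphi\) is a homomorphism.

  For \(\gamma\in F\), the element \([f_1,\gamma^{-1}f_2]\) is the class
  of a projective module because \(V(R)=M\).  Its reductions are
  isomorphic to \(P_1\) and~\(P_2\), so it is isomorphic to \(P\#_dP\)
  for some~\(d\).  Hence~\(\varphi\) is surjective.  Furthermore,
  \(\varphi(d)=1\) if and only if \(P\#_dP\cong P\#_1P\), if and only if
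  \(d\in U_2(P)U_1(P)\).  This describes the kernel, and shows that it
  does not depend on the representative \((f_1,f_2)\).

  The last statement is clear if~\(h\) lifts to an isomorphism
  \(P\to Q\).  By Lemma~\ref{lem:lift}, it remains to compare~\(P\) with
  a summand~\(Z\), where \(P=Z\oplus L\) and \(\bar L=0\).  The
  module~\(Z\) is thin and \(\Lambda_Z=\Lambda_P\).  Write
  \([Z]=[z_1,z_2]\) and \([L]=[k_1,k_2]\), and choose \(f_j=z_j+k_j\).
  We have \(P\#_dP\cong(Z\#_dZ)\oplus L\).  So
  \([Z\#_dZ]=[z_1,\gamma z_2]\) implies
  \([P\#_dP]=[f_1,\gamma z_2+k_2]=[f_1,\gamma f_2]\).  Thus
  \(\varphi_Z=\varphi_P\) for these representatives.
\end{proof}

\section{The index of a sum}
\label{sec:sum}

The index is only known to be multiplicative.  Nevertheless, its values
on sums are severely restricted.  The reason is that \(1+x\) commutes
with~\(x\), whereas few elements of~\(F\) commute.  We use that the
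centraliser of a non-trivial element of~\(F\) is cyclic.  Since~\(F\) is
torsion-free, any homomorphism from a group of units to~\(F\) maps
\(-1\) to~\(1\).

\begin{proposition}
  \label{pro:sum}
  Let~\(\Lambda\) be a division ring, or a local ring in which~\(3\) is
  invertible.  Let \(\varphi\colon\Lambda^\times\to F\) be a surjective
  homomorphism.  If \(x\), \(y\) and \(x+y\) are units and
  \(\varphi(x)\neq\varphi(y)\), then
  \[
  \varphi(x+y)\in\{\varphi(x),\varphi(y)\}.
  \]
\end{proposition}

\begin{proof}
  Assume that this fails.  Dividing by one summand, we get units \(x\)
  and \(1+x\) such that \(1\), \(\varphi(x)\) and \(\varphi(1+x)\) are
  distinct.  These elements commute.  So there are
  \(a\in F\setminus\{1\}\) and distinct non-zero integers \(p,q\) with
  \[
  \varphi(x)=a^p,\qquad \varphi(1+x)=a^q.
  \]
  Let~\(s\) be one of the generators~\(s_i\) that does not occur
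  in~\(a\), and let \(b=sas^{-1}\).  Then \(a\) and~\(b\) do not
  commute, so they freely generate a free group.  Choose
  \(g\in\Lambda^\times\) with \(\varphi(g)=s\) and let \(y=gxg^{-1}\).

  We claim that \(1+x+y\) or \(1+x+y^{-1}\) is a unit.  In a division
  ring, \(1+x+y\neq0\) because \(\varphi(1+x)\neq\varphi(y)\).  In the
  local case, suppose that both elements are in the radical.  Then
  \(y\equiv y^{-1}\) in the residue division ring.  So \(y\equiv\pm1\),
  and \(x\equiv y\) because \(x\) and~\(y\) are conjugate.  But
  \(x\equiv-1\) is impossible because \(1+x\) is a unit, and
  \(x\equiv1\) would give \(3\equiv0\).  This proves the claim.

  Replacing \(y\) by~\(y^{-1}\) if necessary, we may assume that
  \(w=1+x+y\) is a unit.  We have
  \[
  \varphi(y)=b^{p'},\qquad \varphi(1+y)=b^{q'},
  \]
  where \((p',q')\) is \((p,q)\) or \((-p,q-p)\).  In both cases, \(p'\)
  and~\(q'\) are distinct and non-zero.

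  The unit \((1+x)^{-1}w=1+(1+x)^{-1}y\) commutes with \((1+x)^{-1}y\),
  whose image in~\(F\) is \(a^{-q}b^{p'}=a^{-q}sa^{p'}s^{-1}\).  The
  cyclically reduced form of this word contains the letter~\(s\) exactly
  once.  So it is not a proper power, and it generates its own
  centraliser.  The same argument applies with \(x\) and~\(y\)
  exchanged.  Hence there are \(m,n\in\Z\) with
  \[
  a^q(a^{-q}b^{p'})^m=\varphi(w)=b^{q'}(b^{-q'}a^p)^n.
  \]
  Write both sides as reduced words in \(a\) and~\(b\).  The first
  syllable on the left is \(b^{p'}\) if \(m\ge1\), and \(a^q\) if
  \(m\le0\).  The first syllable on the right is \(a^p\) if \(n\ge1\),
  and \(b^{q'}\) if \(n\le0\).  This contradicts \(p\neq q\) and
  \(p'\neq q'\).
\end{proof}

\section{Rings with involution}
\label{sec:involution}

An \emph{involution} on a ring is an additive map \(x\mapsto x^*\) with
\((xy)^*=y^*x^*\) and \(x^{**}=x\).

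\begin{theorem}
  \label{the:main}
  Let~\(M\) be the countable conical refinement monoid of
  Definition~\textup{\ref{def:M}}.  Let~\(R\) be a regular ring, or an
  exchange ring in which~\(6\) is invertible.  If~\(R\) has an
  involution, then \(V(R)\not\cong M\).  In particular, no
  \(^*\)-regular ring realises~\(M\).
\end{theorem}

\begin{proof}
  Assume that \(V(R)=M\).  The conjugate transpose of idempotent
  matrices defines an automorphism~\(\alpha\) of~\(M\) with
  \(\alpha^2=\mathrm{id}\).  By Lemma~\ref{lem:ideals}, \(\alpha\)
  preserves~\(\nu\) and permutes \(I_1\) and~\(I_2\).  So the involution
  permutes \(K_1\) and~\(K_2\).  Hence it descends to
  \(R/(K_1\cap K_2)\) and to~\(\bar R\), and we may assume
  \(K_1\cap K_2=0\) as in Section~\ref{sec:index}.

  Take the pointwise minimum of \((c,c)\) and a function that
  represents \(\alpha[c,c]\), and let~\(m\) be its class.  Then
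  \(\nu(m)=1\), and~\(m\) is below both \([c,c]\) and \(\alpha[c,c]\).
  So \(m\) and~\(\alpha(m)\) are thin.  Passing to a matrix ring, we may
  assume that \(m=[e]\) for an idempotent \(e\in R\).  Let \(P=eR\) and
  \(Q=e^*R\).  We abbreviate
  \(\Lambda=\Lambda_P=\bar e\bar R\bar e\) and \(\varphi=\varphi_P\).
  The ring~\(\Lambda\) is a division ring, or it is local with~\(6\)
  invertible.

  The involution gives an anti-isomorphism from~\(\Lambda\) to
  \(\Lambda_Q=\bar e^*\bar R\bar e^*\).  It maps
  \(U_1(P)\cup U_2(P)\) onto \(U_1(Q)\cup U_2(Q)\), and hence
  \(\ker\varphi\) onto \(\ker\varphi_Q\).  Choose an isomorphism
  \(\bar P\to\bar Q\), given by \(h\in\bar e^*\bar R\bar e\) with
  inverse \(h^{-1}\in\bar e\bar R\bar e^*\).  Then
  \(\sigma(d)=h^{-1}d^*h\) is an anti-automorphism of~\(\Lambda\), and
  it preserves \(\ker\varphi\) by Proposition~\ref{pro:index}.  So there
  is an anti-automorphism~\(\beta\) of~\(F\) with
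  \(\varphi\circ\sigma=\beta\circ\varphi\).

  The involution also maps \(\bar e^*\bar R\bar e=h\Lambda\) to itself.
  So \(\lambda=h^{-1}h^*\) is a unit in~\(\Lambda\), and
  \[
  \iota\colon\Lambda\to\Lambda,\qquad
  \iota(d)=h^{-1}(hd)^*=\sigma(d)\lambda,
  \]
  is additive with \(\iota^2=\mathrm{id}\).  On units, we have
  \(\varphi\circ\iota=\tau\circ\varphi\), where
  \(\tau(\gamma)=\beta(\gamma)\varphi(\lambda)\).  Thus~\(\tau\) is a
  permutation of the set~\(F\) with \(\tau^2=\mathrm{id}\).

  Suppose that \(\tau(\gamma)\neq\gamma\) for some~\(\gamma\), and
  choose a unit~\(d\) with \(\varphi(d)=\gamma\).  One of the two
  elements \(d\pm\iota(d)\) is a unit.  In a division ring, this is
  because \(d\) and~\(\iota(d)\) have different indices.  In the local
  case, it is because the sum of these two elements is the unit~\(2d\).
  Call this unit~\(w\).  Since \(\iota(w)=\pm w\), its index is fixed
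  by~\(\tau\).  By Proposition~\ref{pro:sum}, however, its index is
  \(\gamma\) or~\(\tau(\gamma)\), and neither of these is fixed
  by~\(\tau\).

  Hence \(\tau=\mathrm{id}\).  Evaluating at \(\gamma=1\) gives
  \(\varphi(\lambda)=1\), and then \(\beta=\mathrm{id}\).  So the
  identity map on~\(F\) is an anti-automorphism.  This is absurd
  because~\(F\) is not abelian.
\end{proof}

\section{Rings without involution}
\label{sec:valuation}

The results of Sections \ref{sec:index} and~\ref{sec:sum} apply to any
regular ring that realises~\(M\).  We now show that they force the index
to come from a valuation.  Here a \emph{valuation ring} in a division
ring~\(D\) is a subring~\(\mathcal O\) that is invariant under
conjugation and contains \(x\) or~\(x^{-1}\) for each
\(x\in D^\times\).  Its \emph{value group} is
\(D^\times/\mathcal O^\times\).

\begin{theorem}
  \label{the:valuation}
  Let~\(R\) be a regular ring with \(V(R)\cong M\).  Then~\(R\) has a
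  quotient \(M_n(D)\), where~\(D\) is a division ring with a valuation
  ring whose value group maps onto~\(F\).
\end{theorem}

\begin{proof}
  Let~\(P\) be thin and let \(D=\Lambda_P\).  Since \(V(\bar R)=\N\), we
  have \(\bar R\cong\bar P^n\) as a module, so \(\bar R\cong M_n(D)\).
  Let \(\varphi\colon D^\times\to F\) be the index and define
  \[
  \mm_0=\{x\in D^\times:\varphi(x)\neq1,\ \varphi(1+x)=1\}.
  \]
  This set is invariant under conjugation.  If \(\varphi(x)\neq1\), then
  exactly one of \(x\) and~\(x^{-1}\) belongs to~\(\mm_0\) by
  Proposition~\ref{pro:sum}.

  If \(x\in\mm_0\), then \(\varphi(1-x)=\varphi(1-x^2)\) lies in both
  \(\{1,\varphi(x)\}\) and \(\{1,\varphi(x)^2\}\).  So \(-x\in\mm_0\).
  Let \(x,y\in\mm_0\) satisfy \(\varphi(xy)\neq1\).  The identity
  \begin{equation}
    \label{eq:product}
    1+xy=(1+x)-x(1-y)
  \end{equation}
  shows that \(\varphi(1+xy)\) lies in \(\{1,\varphi(x)\}\).  It also
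  lies in \(\{1,\varphi(xy)\}\), so \(xy\in\mm_0\).

  Let~\(\mm\) be the semigroup generated by~\(\mm_0\).  Write an element
  of~\(\mm\) as a product of as few elements of~\(\mm_0\) as possible.
  Any two factors may be made adjacent by conjugating those in between.
  So any two factors have mutually inverse indices.  Since~\(F\) is
  torsion-free, there are at most two factors.  It follows that
  \(1\notin\mm\), and that an element of~\(\mm\) of index~\(1\) is a
  product of exactly two elements of~\(\mm_0\).

  Let~\(U\) be the set of \(t\in D^\times\) with \(t,t^{-1}\notin\mm\).
  Then \(U\subseteq\ker\varphi\).  Let \(t\in U\) and \(x\in\mm_0\).
  Then \(tx\in\mm_0\), for otherwise \(t^{-1}=x(tx)^{-1}\in\mm\).  Hence
  \(U\mm_0=\mm_0=\mm_0U\) and \(U\mm=\mm\).  This implies that~\(U\) is
  a normal subgroup, and that~\(D^\times\) is the disjoint union of
  \(\mm\), \(U\) and~\(\mm^{-1}\).

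  Next we prove \(1+\mm\subseteq U\).  Let \(b\in\mm_0\) and suppose
  that \(1+b\in\mm\).  Then \(1+b=xy\) with \(x,y\in\mm_0\) and
  \(\varphi(y)=\varphi(x)^{-1}\).  We have
  \[
  1+y=(1+x^{-1})+x^{-1}b.
  \]
  The two summands on the right have the distinct indices
  \(\varphi(x)^{-1}\) and \(\varphi(x)^{-1}\varphi(b)\), and their sum
  has index~\(1\).  So \(\varphi(b)=\varphi(x)\).  The same argument for
  the factorisation \(1+b=(xyx^{-1})x\) gives
  \(\varphi(b)=\varphi(x)^{-1}\).  This is impossible, so
  \(1+b\notin\mm\).  Since \((1+b)^{-1}=1+b'\) with
  \(b'=-b(1+b)^{-1}\in\mm_0\), we also get \((1+b)^{-1}\notin\mm\).
  Thus \(1+\mm_0\subseteq U\).  For \(x,y\in\mm_0\),
  equation~\eqref{eq:product} now gives
  \[
  1+xy=(1+x)\bigl(1-(1+x)^{-1}x(1-y)\bigr)
  \in U\cdot(1+\mm_0)\subseteq U.
  \]

  Let \(\mathcal O=\mm\cup U\cup\{0\}\).  This set is closed under
  multiplication and conjugation, contains~\(-1\), and contains \(x\)
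  or~\(x^{-1}\) for each \(x\in D^\times\).  Suppose that
  \(x\in\mathcal O\) and \(y=1+x\notin\mathcal O\).  Then
  \(y^{-1}\in\mm\), so \(x=y(1-y^{-1})\in yU\), which is disjoint
  from~\(\mathcal O\).  This contradiction shows that
  \(1+\mathcal O\subseteq\mathcal O\).  Writing a sum as
  \(x(1+x^{-1}y)\) or \(y(1+y^{-1}x)\), we see that~\(\mathcal O\) is
  closed under addition.  So it is a valuation ring.  Its group of units
  is \(U\subseteq\ker\varphi\), so the index factors through the value
  group.
\end{proof}

\begin{example}
  Division rings as in Theorem~\ref{the:valuation} exist.  Choose a
  bi-invariant total order on~\(F\) with \(s_1>1\).  The formal series
  \(\sum a_\gamma\gamma\) with rational coefficients and well-ordered
  support form the Malcev--Neumann division ring.  Sending a non-zero
  series to the least element of its support is a valuation with value
  group~\(F\).  The usual involution on the group ring~\(\Q F\) maps
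  \(1+s_1\), which has value~\(1\), to \(1+s_1^{-1}\), which has
  value~\(s_1^{-1}\).  So it does not preserve the elements of
  value~\(1\), in accordance with the proof of Theorem~\ref{the:main}.
  This example shows that the existence of the index is not
  contradictory by itself.  We do not know whether any such division
  ring belongs to a regular ring that realises~\(M\).
\end{example}

\end{document}
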